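\documentclass[12pt]{article}

\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\IR}{\mathbb{R}}
\newcommand{\IN}{\mathbb{N}}
\newcommand{\Eh}{\widehat{E}}
\newcommand{\EM}{E^{(M)}}
\newcommand{\Ek}{E^{(k)}}
\newcommand{\Er}{E^{\rm ref}}
\newcommand{\Et}{\widetilde{E}}
\newcommand{\tom}{\overset{m}{\to}}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\newtheorem{looseend}{Loose end}

\title{The reflected energy form via folding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Schmidt showed that every energy form has a reflected form, that this is a Silverstein extension, and that it is the maximal one among those which do not lose killing. We give a short, self-contained proof. It uses no approximating forms, no simple functions and no contractions in several variables. Instead we fold a function repeatedly with the absolute value until it is uniformly small.
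\end{abstract}

\section{Introduction}

This note is about energy forms, that is, lower semicontinuous quadratic forms
$$E:L^0(m)\to[0,\infty]$$
whose values do not increase under the unit contraction. Schmidt introduced them in his thesis \cite{Sch17} as a class that contains both extended Dirichlet forms and resistance forms. A model case is the Dirichlet integral on a Euclidean domain with zero boundary values. Dropping the boundary condition enlarges the form domain and turns absorbed Brownian motion into reflected Brownian motion. Silverstein extensions are the abstract version of such changes at the boundary, and one would like to find the largest of them.

The candidate is the reflected form. For regular Dirichlet forms it goes back to Silverstein \cite{Sil} and Chen \cite{Che}, and for quasi-regular ones to Kuwae \cite{Kuw}, see also \cite{CF}. These constructions rest on the Beurling--Deny formula or on the associated process. Robinson \cite{Rob} gave an algebraic treatment of a class of local forms. The general case is due to Schmidt \cite[Section~3.3]{Sch17}. From the expressions
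$$\Eh_\varphi(f)=E(\varphi f)-E(\varphi f^2,\varphi),\qquad \varphi\in D(E),\ 0\le\varphi\le1,$$
he builds a main part $\EM$ and a killing part $\Ek$. His main theorem on Silverstein extensions says that $\Er=\EM+\Ek$ is an energy form, that it is a Silverstein extension of $E$, and that it is maximal among the Silverstein extensions whose killing part is at least $\Ek$ on $D(E)$. In particular, it is the maximal Silverstein extension if there is no killing.

Our \textbf{goal} is a simpler proof of this theorem, with the same definitions and in the same generality. The central difficulty is to show that $\Eh_\varphi$ is nonnegative, Markovian and increasing in $\varphi$. The proof in \cite{Sch17} first approximates $E$ by continuous forms on an auxiliary locally convex space and computes these on simple functions. From this it derives a contraction theorem in several variables. It applies that theorem to the functions $yC(x/y)$ and $xy/(z+\varepsilon)$ to control domains, and then runs the approximation a second time for $\Eh_\varphi$. The later version \cite{Sch20} for Dirichlet forms, which is the shortest general treatment we know, has the same plan. It uses the resolvent for the approximation and quotes the contraction theorem from \cite[Theorem~I.4.12]{MR}.

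We replace all of these steps by two elementary observations. First, the square is an integral of absolute values, which bounds $E(\varphi f^2)$ in one line. Second, the fold
$$f\mapsto |f|-\tfrac12\|f\|_\infty$$
halves the uniform norm and does not increase $\Eh_\varphi-\Eh_\psi$ when $\psi\le\varphi$. It is therefore enough to compare $\Eh_\varphi$ and $\Eh_\psi$ on uniformly small functions, where the first observation suffices. We also obtain $\EM$ and $\Er$ from a single lemma, so that no separate argument is needed to show that the killing part is quadratic or lower semicontinuous.

Folding has been used before for other purposes. Sasaya \cite{Sas} composes functions with triangle waves to construct energy measures of strongly local $p$-energy forms; in that setting folding preserves the energy. Brigati and Hartarsky \cite{BH} reduce normal contractions to compositions of elementary ones. What we add is the use of folding for the difference $\Eh_\varphi-\Eh_\psi$ of forms that need not be local. The steps that we keep from \cite{Sch17} are named in the remarks.

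The note is organized as follows. Section~\ref{sec:energy} contains the definitions and the few general facts that we need, with proofs. In Section~\ref{sec:max} we prove the key inequality, see Proposition~\ref{prop:monotone}, and then Schmidt's result, see Theorem~\ref{thm:ref} and Theorem~\ref{thm:max}. Folding also gives the maximality of the main part under domination, see Theorem~\ref{thm:dom}. The appendix checks that our wording of the definitions agrees with that of \cite{Sch17}.

\section{Energy forms}\label{sec:energy}

In this section we fix the terminology, draw the first consequences of the Markov property and explain how forms on bounded functions are extended to $L^0(m)$.

\subsection{Definitions}

Let $(X,\mathcal B,m)$ be a localizable measure space. We write $f_i\tom f$ if the net $(f_i)$ converges to $f$ locally in measure, i.e., if
$$d_U(f_i,f):=\int_U|f_i-f|\wedge1\,{\rm d}m\to0\quad\text{whenever }m(U)<\infty.$$
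Lower semicontinuity always refers to this topology. We let $f_\pm=(\pm f)\vee0$ and
$$f^{(a)}=(f\wedge a)\vee(-a)\quad(a>0),\qquad f^{[n]}=f^{(n)}-f^{(1/n)}\quad(n\in\IN).$$
Then $f^{(n)}\tom f$ and $f^{[n]}\tom f$. The function $f^{[n]}$ vanishes on $\{|f|\le 1/n\}$, and
\begin{equation}\label{eq:cut}
|f|\le|g|\quad\text{implies}\quad |f^{[n]}|\le|g^{[n]}|\le|g^{(n)}|.
\end{equation}

A \emph{quadratic form} on a real vector space is a map $q$ into $[0,\infty]$ that is homogeneous of degree two and satisfies the parallelogram identity. On its domain $D(q)=\{q<\infty\}$ it induces a symmetric bilinear form $q(\cdot,\cdot)$ and the seminorm $\|\cdot\|_q=q^{1/2}$. For any bilinear form we abbreviate $q(f,f)$ by $q(f)$. The sign $\le$ always compares values. For the order of \cite{Sch17}, in which larger forms have larger domains, we write
$$q\preceq q'\quad\text{if}\quad q'(f)\le q(f)\text{ for all }f.$$
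Maximality refers to $\preceq$.

\begin{definition}[Energy form, Silverstein extension]\label{def:energy}
An \emph{energy form} is a lower semicontinuous quadratic form $E$ on $L^0(m)$ with $E(f_+\wedge1)\le E(f)$ for all $f$. It is \emph{recurrent} if $E(1)=0$. An energy form $\Et$ is a \emph{Silverstein extension} of $E$ if it agrees with $E$ on $D(E)$ and $D(E)\cap L^\infty(m)$ is an algebraic ideal in $D(\Et)\cap L^\infty(m)$. The latter means that $uf\in D(E)$ for all bounded $u\in D(E)$ and all bounded $f\in D(\Et)$.
\end{definition}

From now on $E$ is an energy form and
$$I=\{\varphi\in D(E)\mid 0\le\varphi\le1\}.$$

\subsection{Contraction properties}

Scaling gives $E(u_+\wedge a)\le E(u)$ for $a>0$, and lower semicontinuity then gives $E(u_+)\le E(u)$. Hence $D(E)$ is a lattice, $I$ is upwards directed and $I$ spans $D(E)\cap L^\infty(m)$.

\begin{lemma}[Signs and truncations]\label{lem:signs}
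Let $u,v\in D(E)$.
\begin{itemize}
\item[(a)] If $u,v\ge0$ and $uv=0$, then $E(u,v)\le0$.
\item[(b)] If $u\ge0$ and $\varphi\in I$ satisfies $\varphi u=u$, then $E(u,\varphi)\ge0$.
\item[(c)] $E(|u|)\le E(u)$.
\item[(d)] $E(u^{(a)})+E(u-u^{(a)})\le E(u)$ for $a>0$. Both $u^{(n)}$ and $u^{[n]}$ converge to $u$ with respect to $\|\cdot\|_E$.
\end{itemize}
\end{lemma}

\begin{proof}
(a), (b): For $t>0$ we have $(u-tv)_+=u$ and $(\varphi+tu)\wedge1=\varphi$, respectively. Thus $E(u)\le E(u-tv)$ and $E(\varphi)\le E(\varphi+tu)$, respectively. Expand and let $t\to0$.

(c): By (a), $E(|u|)-E(u)=4E(u_+,u_-)\le0$.

(d): Write $u^{(a)}=u_+\wedge a-u_-\wedge a$ and $w=u-u^{(a)}$. Since $w_+$ vanishes outside $\{u>a\}$, (b) gives $E(u_+\wedge a,w_+)\ge0$ and (a) gives $E(u_-\wedge a,w_+)\le0$. So $E(u^{(a)},w_+)\ge0$. Replacing $u$ by $-u$ gives $E(u^{(a)},w_-)\le0$. Hence $E(u^{(a)},w)\ge0$, which is the asserted inequality. Now $u^{(n)}\tom u$ and $u-u^{(1/n)}\tom u$. By lower semicontinuity, the inequality forces $E(u-u^{(n)})\to0$ and $E(u^{(1/n)})\to0$.
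\end{proof}

\subsection{Two lemmas on lower semicontinuity}

\begin{lemma}[Weak convergence]\label{lem:weak}
Let $(u_i)$ be a $\|\cdot\|_E$-bounded net in $D(E)$ with $u_i\tom u$. Then $u\in D(E)$ and $\ell(u_i)\to\ell(u)$ for every $\|\cdot\|_E$-continuous linear functional $\ell$ on $D(E)$. If $p$ is a quadratic form on $D(E)$ with $p\le CE$ for some constant $C$, then $p(u)\le\liminf_ip(u_i)$.
\end{lemma}

\begin{proof}
Lower semicontinuity gives $u\in D(E)$. Let $w_i=u_i-u$ and $c=\sup_iE(w_i)$. For $v\in D(E)$ and $t\in\IR$,
$$E(v)\le\liminf_iE(v+tw_i)\le E(v)+2\liminf_i tE(w_i,v)+t^2c.$$
Dividing by $|t|$ and letting $t\to0$ from either side, we get $E(w_i,v)\to0$. By the Riesz representation theorem, $\ell$ is a norm limit of functionals $E(\cdot,v)$, so $\ell(w_i)\to0$. For the last assertion take $\ell=p(\cdot,u)$ and use $p(u_i)\ge2p(u_i,u)-p(u)$.
\end{proof}

We call a quadratic form $q$ on $L^\infty(m)$ a \emph{pre-energy form} if
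\begin{itemize}
\item[(P1)] $q((f\wedge b)\vee(-a))\le q(f)$ for all $f\in L^\infty(m)$ and $a,b\ge0$,
\item[(P2)] $q$ is lower semicontinuous on $\{f\mid\|f\|_\infty\le M\}$ for every $M>0$.
\end{itemize}
The supremum of an increasing net of pre-energy forms is again a pre-energy form. Indeed, the algebraic identities pass to monotone limits, and (P1) and (P2) pass to suprema.

\begin{lemma}[Extension from bounded functions]\label{lem:ext}
If $q$ is a pre-energy form, then
$$\bar q(f):=\sup_{a>0}q(f^{(a)})=\lim_{n\to\infty}q(f^{(n)}),\qquad f\in L^0(m),$$
is an energy form. It agrees with $q$ on $L^\infty(m)$ and is the closure of $q$ in $L^0(m)$.
\end{lemma}

\begin{proof}
By (P1), $q(f^{(a)})$ increases with $a$. So the limit exists, $\bar q=q$ on $L^\infty(m)$, and $\bar q(f_+\wedge1)\le q(f^{(1)})\le\bar q(f)$. By (P2), $\bar q$ is a supremum of lower semicontinuous functions. It is homogeneous because $(\lambda f)^{(|\lambda|a)}=\lambda f^{(a)}$ for $\lambda\ne0$. Moreover,
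$$\bar q(f+g)+\bar q(f-g)\le\liminf_n\left[q(f^{(n)}+g^{(n)})+q(f^{(n)}-g^{(n)})\right]=2\bar q(f)+2\bar q(g).$$
The same inequality for the pair $f+g$, $f-g$ is the reverse one. Hence $\bar q$ is an energy form. By Lemma~\ref{lem:signs}~(d), every $f\in D(\bar q)$ is the limit of the functions $f^{(n)}\in D(q)$, both locally in measure and with respect to $\|\cdot\|_{\bar q}$. So $\bar q$ is the closure of $q$.
\end{proof}

\begin{remark}
Lemma~\ref{lem:signs} is standard in Dirichlet form theory. Lemma~\ref{lem:weak} and its proof follow \cite[Section~1.2]{Sch17}.
\end{remark}

\section{The reflected form and its maximality}\label{sec:max}

In this section we construct the main part, then the killing part and the reflected form, and finally we prove maximality. The following example shows what to expect.

\begin{example}[Finite graphs]
Let $X$ be finite, let $b,c\ge0$ and let
$$E(f)=\sum_{x,y}b(x,y)(f(x)-f(y))^2+\sum_xc(x)f(x)^2.$$
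Then
$$E(\varphi f)-E(\varphi f^2,\varphi)=\sum_{x,y}b(x,y)\varphi(x)\varphi(y)(f(x)-f(y))^2.$$
This expression is nonnegative and increasing in $\varphi$, and it does not see $c$. The proofs in \cite{Sch17,Sch20} reduce the general case to formulas of this kind. We obtain the same properties without any such formula.
\end{example}

\subsection{The main part}

For $\varphi\in I$ let
$$V_\varphi=\{f\in L^\infty(m)\mid\varphi f\in D(E)\},\qquad N_\varphi(f)=\|\varphi f\|_E+\|f\|_\infty\|\varphi\|_E.$$
The vector space $V_\varphi$ contains the constants, and $N_\varphi$ is a seminorm on it. Since $\varphi|f|=|\varphi f|$, it is also a lattice.

\begin{lemma}[Products]\label{lem:prod}
The space $V_\varphi$ is an algebra. For $f,g\in V_\varphi$,
\begin{align}
\|\varphi f^2\|_E&\le2\|f\|_\infty N_\varphi(f),\label{eq:square}\\
\|\varphi fg\|_E&\le(\|f\|_\infty+\|g\|_\infty)(N_\varphi(f)+N_\varphi(g)).\label{eq:prod}
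\end{align}
\end{lemma}

\begin{proof}
Let $M=\|f\|_\infty$. Since $\int_{-M}^M|x-a|\,{\rm d}a=x^2+M^2$ for $|x|\le M$, we have
$$\varphi f^2=\int_{-M}^M|\varphi f-a\varphi|\,{\rm d}a-M^2\varphi,$$
and the Riemann sums converge uniformly. By Lemma~\ref{lem:signs}~(c), the integrand has seminorm at most $\|\varphi f\|_E+|a|\|\varphi\|_E$. The triangle inequality and lower semicontinuity give $\|\varphi f^2\|_E\le2M\|\varphi f\|_E+2M^2\|\varphi\|_E$, which is \eqref{eq:square}. Inequality \eqref{eq:prod} follows from $4fg=(f+g)^2-(f-g)^2$.
\end{proof}

We can therefore define a symmetric bilinear form on $V_\varphi$ by
$$\Eh_\varphi(f,g)=E(\varphi f,\varphi g)-E(\varphi fg,\varphi).$$
Directly from the definition,
\begin{equation}\label{eq:two}
\Eh_\varphi(1,f)=0\qquad\text{and}\qquad\Eh_\varphi(f_+,f_-)=E(\varphi f_+,\varphi f_-)\le0.
\end{equation}
These two properties are all that folding requires.

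\begin{lemma}[Folding]\label{lem:fold}
Let $q$ be a symmetric bilinear form on $V_\varphi$, not assumed to be nonnegative, with $q(1,h)=0$ and $q(h_+,h_-)\le0$ for all $h\in V_\varphi$. Then $q(|h|)\le q(h)$ for all $h\in V_\varphi$. For $f\in V_\varphi$, the functions
$$f_0=f,\qquad f_{n+1}=|f_n|-\tfrac12\|f_n\|_\infty$$
belong to $V_\varphi$ and satisfy
$$q(f_n)\le q(f),\qquad\|f_n\|_\infty\le2^{-n}\|f\|_\infty,\qquad N_\varphi(f_n)\le N_\varphi(f).$$
\end{lemma}

\begin{proof}
We have $q(|h|)-q(h)=4q(h_+,h_-)\le0$, and adding a constant does not change $q$. So $q(f_{n+1})\le q(f_n)$. Clearly $\|f_{n+1}\|_\infty\le\frac12\|f_n\|_\infty$, and Lemma~\ref{lem:signs}~(c) gives $\|\varphi f_{n+1}\|_E\le\|\varphi f_n\|_E+\frac12\|f_n\|_\infty\|\varphi\|_E$. Together these yield $N_\varphi(f_{n+1})\le N_\varphi(f_n)$.
\end{proof}

The next proposition is the heart of the proof.

\begin{proposition}[Monotonicity]\label{prop:monotone}
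Let $\psi,\varphi\in I$ with $\psi\le\varphi$. Then $V_\varphi\subseteq V_\psi$ and
$$0\le\Eh_\psi(f)\le\Eh_\varphi(f)\quad\text{for all }f\in V_\varphi.$$
\end{proposition}

\begin{proof}
Let $g=\psi/\varphi$ on $\{\varphi>0\}$ and $g=0$ elsewhere. Then $0\le g\le1$ and $\varphi g=\psi$, so $g\in V_\varphi$. For $f\in V_\varphi$, Lemma~\ref{lem:prod} gives $\psi f=\varphi fg\in D(E)$. Hence $V_\varphi\subseteq V_\psi$.

Consider $q=\Eh_\varphi-\Eh_\psi$ on $V_\varphi$. By \eqref{eq:two} and Lemma~\ref{lem:signs}~(a), we have $q(1,h)=0$ and
$$q(h_+,h_-)=E((\varphi-\psi)h_+,\varphi h_-)+E(\psi h_+,(\varphi-\psi)h_-)\le0.$$
Let $f\in V_\varphi$ and let $f_n$ be its folds. By Lemma~\ref{lem:fold}, the sequence $(\|\varphi f_n\|_E)$ is bounded and $n\|f_n\|_\infty\to0$. We apply \eqref{eq:prod} to $f_n$ and $g/n$ and multiply by $n$. This gives
$$\|\psi f_n\|_E\le(1+n\|f_n\|_\infty)\left(N_\varphi(f_n)+\tfrac1nN_\varphi(g)\right)=\|\varphi f_n\|_E+o(1).$$
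In particular $N_\psi(f_n)$ is bounded as well, and \eqref{eq:square} shows that $\|\varphi f_n^2\|_E$ and $\|\psi f_n^2\|_E$ tend to zero. Therefore
$$q(f)\ge q(f_n)=\|\varphi f_n\|_E^2-\|\psi f_n\|_E^2+o(1),$$
and the limit inferior of the right-hand side is nonnegative. So $\Eh_\psi(f)\le\Eh_\varphi(f)$. Applying this to the pair $0\le\psi$ gives $\Eh_\psi(f)\ge\Eh_0(f)=0$.
\end{proof}

We set $\Eh_\varphi(f)=\infty$ for $f\in L^\infty(m)\setminus V_\varphi$. The following lemma will be used twice: with $k=0$ for the main part, and with the killing in place of $k$ for the reflected form. We call a quadratic form $k$ on $D(E)$ \emph{monotone} if $|u|\le|v|$ implies $k(u)\le k(v)$.

\begin{lemma}\label{lem:sup}
Let $k$ be a monotone quadratic form on $D(E)$ with $k\le E$. For $\varphi\in I$ let
$$q_\varphi(f)=\Eh_\varphi(f)+k(\varphi f)\ \text{ on }V_\varphi,\qquad q_\varphi(f)=\infty\ \text{ on }L^\infty(m)\setminus V_\varphi.$$
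Then $(q_\varphi)_{\varphi\in I}$ is an increasing net of pre-energy forms. Consequently,
$$Q_k(f):=\sup\{q_\varphi(f^{(n)})\mid\varphi\in I,\ n\in\IN\}$$
is an energy form.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:monotone} and the monotonicity of $k$, the $q_\varphi$ are quadratic forms that increase with $\varphi$.

(P1): Let $f\in V_\varphi$ and $a\in\IR$. By \eqref{eq:two} and Lemma~\ref{lem:fold}, both $f+a$ and $|f-a|$ have $\Eh_\varphi$-value at most $\Eh_\varphi(f)$. By the triangle inequality, the same holds for the functions $\frac12(f+a\pm|f-a|)$, which are $f\vee a$ and $f\wedge a$. This proves (P1) for $\Eh_\varphi$. For the second summand, note that the truncations in (P1) decrease the absolute value.

(P2): Let $f_i\tom f$ with $\|f_i\|_\infty\le M$ and $q_\varphi(f_i)\le c<\infty$. We have to show $q_\varphi(f)\le c$. By \eqref{eq:square},
$$\|\varphi f_i\|_E^2=\Eh_\varphi(f_i)+E(\varphi f_i^2,\varphi)\le c+2M(\|\varphi f_i\|_E+M\|\varphi\|_E)\|\varphi\|_E.$$
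So $(\varphi f_i)$ is $\|\cdot\|_E$-bounded, and by \eqref{eq:square} so is $(\varphi f_i^2)$. These nets converge locally in measure to $\varphi f$ and $\varphi f^2$. Lemma~\ref{lem:weak} gives $f\in V_\varphi$ and
$$q_\varphi(f)=(E+k)(\varphi f)-E(\varphi f^2,\varphi)\le\liminf_i(E+k)(\varphi f_i)-\lim_iE(\varphi f_i^2,\varphi)\le c.$$

The last assertion is Lemma~\ref{lem:ext} for the pre-energy form $\sup_\varphi q_\varphi$.
\end{proof}

In particular, $\Eh_\varphi$ is a pre-energy form. By Lemma~\ref{lem:ext} it has the closure $E_\varphi(f)=\sup_n\Eh_\varphi(f^{(n)})$.

\begin{definition}[Main part]
The \emph{main part} of $E$ is $\EM=\sup_{\varphi\in I}E_\varphi$.
\end{definition}

Thus $\EM=Q_0$ is an energy form, and it is recurrent by \eqref{eq:two}. Every bounded $f\in D(\EM)$ lies in all the spaces $V_\varphi$. Since $I$ spans $D(E)\cap L^\infty(m)$, this means that
\begin{equation}\label{eq:ideal}
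uf\in D(E)\quad\text{for all }u\in D(E)\cap L^\infty(m),\ f\in D(\EM)\cap L^\infty(m).
\end{equation}

\begin{remark}
Folding does not in general make $\|\varphi f_n\|_E$ small. For the Dirichlet integral, $\|\varphi f_n\|_E^2$ converges to $\int\varphi^2|\nabla f|^2$. What disappears in the limit is the term $E(\varphi f_n^2,\varphi)$, whose sign we do not control. The quadratic inequality in the proof of (P2) is taken from \cite{Sch17}.
\end{remark}

\subsection{The killing part and the reflected energy form}

We next compare the main part with $E$ on $D(E)$.

\begin{lemma}\label{lem:kill}
The inequality $\EM\le E$ holds, and $K:=E-\EM$ is a monotone quadratic form on $D(E)$ with $K\le E$.
\end{lemma}

\begin{proof}
Let $u\in D(E)$ and $w=u^{[n]}$. For every $\varphi\in I$ with $\varphi\ge(n|u|)\wedge1$ we have $\varphi w=w$. Hence $w\in V_\varphi$, $w^2=\varphi w^2\in D(E)$ and, by Lemma~\ref{lem:signs}~(b),
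$$E(w)-\Eh_\varphi(w)=E(w^2,\varphi)\ge0.$$
Since $(n|u|)\wedge1\in I$ and $\Eh_\varphi$ increases with $\varphi$, we obtain
\begin{equation}\label{eq:kill}
E(u^{[n]})-\EM(u^{[n]})=\lim_{\varphi\in I}E\big((u^{[n]})^2,\varphi\big)\ge0.
\end{equation}
Lower semicontinuity of $\EM$ and Lemma~\ref{lem:signs}~(d) now give $\EM(u)\le\lim_nE(u^{[n]})=E(u)$. So $K$ is a quadratic form with $0\le K\le E$, and hence $K(u^{[n]})\to K(u)$.

Let $u,v\in D(E)$ with $|u|\le|v|$. By \eqref{eq:kill}, \eqref{eq:cut} and Lemma~\ref{lem:signs}~(b),
$$K(v^{[n]})-K(u^{[n]})=\lim_{\varphi\in I}E\big((v^{[n]})^2-(u^{[n]})^2,\varphi\big)\ge0.$$
Letting $n\to\infty$ gives $K(u)\le K(v)$.
\end{proof}

\begin{definition}[Killing part, reflected energy form]
The \emph{killing part} of $E$ is
$$\Ek(f)=\sup\{K(u)\mid u\in D(E),\ |u|\le|f|\}\quad\text{for }f\in D(\EM),$$
and $\Ek(f)=\infty$ otherwise. The \emph{reflected energy form} is $\Er=\EM+\Ek$.
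\end{definition}

\begin{theorem}[The reflected energy form]\label{thm:ref}
The functional $\Er$ is an energy form and a Silverstein extension of $E$. The killing part $\Ek$ is a quadratic form that extends $K$.
\end{theorem}

\begin{proof}
We show that $\Er=Q_K$, which is an energy form by Lemmas~\ref{lem:sup} and \ref{lem:kill}. Outside $D(\EM)$ both sides are infinite. Let $f\in D(\EM)$. Then $\varphi f^{(n)}\in D(E)$ for all $\varphi\in I$ and $n\in\IN$, and we claim that
\begin{equation}\label{eq:supK}
\Ek(f)=\sup_{\varphi,n}K(\varphi f^{(n)}).
\end{equation}
The inequality $\ge$ holds because $|\varphi f^{(n)}|\le|f|$. Conversely, let $u\in D(E)$ with $|u|\le|f|$ and put $\varphi_n=(n|u|)\wedge1$. By \eqref{eq:cut} we have $|u^{[n]}|\le|\varphi_nf^{(n)}|$, so $K(u)=\lim_nK(u^{[n]})\le\sup_nK(\varphi_nf^{(n)})$. This proves \eqref{eq:supK}. Both $\Eh_\varphi(f^{(n)})$ and $K(\varphi f^{(n)})$ increase with $(\varphi,n)$. The supremum of their sum is therefore the sum of their suprema, that is, $Q_K(f)=\Er(f)$.

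Since $K$ is monotone, $\Ek=K$ on $D(E)$. Hence $\Er=E$ on $D(E)$. The ideal property follows from \eqref{eq:ideal} and $D(\Er)\subseteq D(\EM)$. Finally, $\Ek$ is finite exactly on $D(\Er)$, where it equals $\Er-\EM$. So it is a quadratic form.
\end{proof}

\begin{remark}
The identities \eqref{eq:kill} and \eqref{eq:supK} are essentially those of \cite[Section~3.3]{Sch17}. There the inequality $\EM\le E$ comes from the approximation by continuous forms, and the killing part is shown to be quadratic and lower semicontinuous by separate arguments. We have not used that $D(E)\cap L^\infty(m)$ is an algebra; this now follows from \eqref{eq:ideal} and Lemma~\ref{lem:kill}.
\end{remark}

\subsection{Maximality}

Objects that belong to a second energy form $\Et$ carry a tilde. We say that $\Ek$ \emph{vanishes} if it is zero on $D(\EM)$.

\begin{theorem}[Maximality of the reflected energy form]\label{thm:max}
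Let $\Et$ be a Silverstein extension of $E$ such that $\Ek(u)\le\Et^{(k)}(u)$ for all $u\in D(E)$. Then $\Et\preceq\Er$. In particular, if $\Ek$ vanishes, then $\Er=\EM$ is the maximal Silverstein extension of $E$.
\end{theorem}

\begin{proof}
Let $f\in D(\Et)$ and $\varphi\in I$. The ideal property gives $f^{(n)}\in V_\varphi$. Since $\Et$ agrees with $E$ on $D(E)$, we get $E_\varphi(f^{(n)})=\Et_\varphi(f^{(n)})\le\Et^{(M)}(f)$. Hence $\EM(f)\le\Et^{(M)}(f)<\infty$.

For $u\in D(E)$ with $|u|\le|f|$, the hypothesis and Lemma~\ref{lem:kill} for $\Et$ give $K(u)\le\widetilde K(u)\le\widetilde K(f)$. Hence $\Ek(f)\le\widetilde K(f)$. Adding the two estimates yields
$$\Er(f)\le\Et^{(M)}(f)+\widetilde K(f)=\Et(f).$$
If $\Ek$ vanishes, then every Silverstein extension satisfies the hypothesis, and $\Er=\EM$ is itself a Silverstein extension by Theorem~\ref{thm:ref}.
\end{proof}

\begin{remark}
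This last comparison is Schmidt's argument. He also shows by examples that a form with killing need not have a maximal Silverstein extension, so the hypothesis cannot be dropped.
\end{remark}

Folding yields a second maximality statement at little cost. We say that an energy form $\Et$ \emph{dominates} $E$ if $D(E)\subseteq D(\Et)$, if $D(E)\cap L^\infty(m)$ is an algebraic ideal in $D(\Et)\cap L^\infty(m)$, and if $E(u,v)\ge\Et(u,v)$ for all nonnegative $u,v\in D(E)$.

\begin{theorem}[Maximality of the main part]\label{thm:dom}
The main part $\EM$ is the maximal energy form that dominates $E$.
\end{theorem}

\begin{proof}
For nonnegative $u,v\in D(E)$ we have $4K(u,v)=K(u+v)-K(u-v)\ge0$ by monotonicity. Together with Lemma~\ref{lem:kill} and \eqref{eq:ideal}, this shows that $\EM$ dominates $E$.

Let $\Et$ dominate $E$, let $B=E-\Et$ on $D(E)\times D(E)$ and let $\varphi\in I$. On $V_\varphi$ consider
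$$q(f,g)=\Et_\varphi(f,g)-E_\varphi(f,g)=B(\varphi fg,\varphi)-B(\varphi f,\varphi g).$$
Then $q(1,f)=0$ and $q(f_+,f_-)=-B(\varphi f_+,\varphi f_-)\le0$. With $M=\|f\|_\infty$,
$$q(f)+M^2B(\varphi)=B(\varphi f^2,\varphi)+B(M\varphi-\varphi f,M\varphi+\varphi f)\ge0.$$
Applied to the folds of $f$, this gives $q(f)\ge q(f_n)\ge-4^{-n}M^2B(\varphi)$ for all $n$. Hence $q(f)\ge0$.

Now let $f\in D(\Et)$. Then $f^{(n)}\in V_\varphi$, and so $E_\varphi(f^{(n)})\le\Et_\varphi(f^{(n)})\le\Et^{(M)}(f)\le\Et(f)$. Taking the supremum over $\varphi$ and $n$ gives $\EM(f)\le\Et(f)$.
\end{proof}

\begin{remark}
This statement is announced in \cite[Section~3.3]{Sch17}. For Dirichlet forms on $\sigma$-finite spaces it is proved in \cite[Theorem~3.6]{Sch20} by comparing resolvents.
\end{remark}

\section{A loose end}

\begin{looseend}
Schmidt asks in \cite{Sch17} whether the reflected form can be built from the order structure alone. The proof of Lemma~\ref{lem:prod} obtains $\varphi f^2$ from $\varphi f$ and $\varphi$ by linear operations, absolute values and a limit. Our argument still needs the multiplication $f\mapsto\varphi f$, so it does not settle that question.
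\end{looseend}

\appendix

\section{Equivalent forms of the definitions}

In \cite{Sch17} the notions of Definition~\ref{def:energy} are introduced in slightly different words and then shown to have several equivalent forms. The arguments above do not use these equivalences. We prove the relevant ones here, so that the comparison with \cite{Sch17} does not rely on results of that text.

A quadratic form $q$ on $L^0(m)$ is \emph{closed} if $D(q)$ is complete for the topology generated by $\|\cdot\|_q$ and local convergence in measure. A \emph{normal contraction} is a $1$-Lipschitz map $C:\IR\to\IR$ with $C(0)=0$. It \emph{operates} on $q$ if $q(C\circ f)\le q(f)$ for all $f$. An \emph{$\varepsilon$-cutoff} is an increasing normal contraction with values in $[-\varepsilon,1+\varepsilon]$ that is the identity on $[0,1]$.

\begin{lemma}
\begin{itemize}
\item[(a)] A quadratic form $q$ on $L^0(m)$ is closed if and only if it is lower semicontinuous.
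\item[(b)] Such a form is an energy form if and only if for each $\varepsilon>0$ some $\varepsilon$-cutoff operates on it. In this case every normal contraction operates.
\item[(c)] An energy form $\Et$ that extends $E$ is a Silverstein extension if and only if $D(E)$ is an order ideal in $D(\Et)$, i.e., $f\in D(\Et)$, $u\in D(E)$ and $|f|\le|u|$ imply $f\in D(E)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a): Since $m$ is localizable, $L^0(m)$ is Hausdorff and complete \cite[Theorem~245E]{Fre}. Let $q$ be lower semicontinuous. A Cauchy net $(u_i)$ in $D(q)$ has a limit $u$ in $L^0(m)$, and $q(u-u_i)\le\liminf_jq(u_j-u_i)\to0$. So $q$ is closed.

Conversely, let $q$ be closed and let $u_i\tom u$ with $q(u_i)\le c<\infty$. After passing to a subnet, $(u_i)$ converges weakly to some $h$ in the Hilbert space completion $H$ of $D(q)/\ker q$, and $\|h\|_H^2\le c$. Given $n\in\IN$ and a set $U$ of finite measure, choose indices $i_1,\dots,i_n$ successively with
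$$d_U(u_{i_j},u)\le n^{-2}\quad\text{and}\quad|\langle u_{i_j}-h,u_{i_l}-h\rangle_H|\le n^{-1}\ \text{ for }l<j.$$
The mean $v_{U,n}$ of these $n$ functions satisfies $d_U(v_{U,n},u)\le1/n$ and $\|v_{U,n}-h\|_H^2\le(4c+1)/n$. Hence the net $(v_{U,n})$ is Cauchy in $D(q)$, and its limit must be $u$. So $q(u)=\|h\|_H^2\le c$. Averaging is also the idea of the proof in \cite{Sch17}.

(b): The unit contraction is an $\varepsilon$-cutoff for every $\varepsilon$, and every $\varepsilon$-cutoff is uniformly within $\varepsilon$ of it. With lower semicontinuity this gives the equivalence. Now let $E$ be an energy form, let $u\in D(E)$ and let $C$ be a normal contraction. For $1\le j\le n^2$ put
$$v_{\pm j}=\pm\left(u_\pm\wedge\tfrac jn-u_\pm\wedge\tfrac{j-1}n\right).$$
These functions sum to $u^{(n)}$, and Lemma~\ref{lem:signs}~(a), (b) give $E(v_i,v_j)\ge0$ for all $i,j$. Let $C_n$ interpolate $C$ linearly at the points $j/n$, $|j|\le n^2$, and be constant beyond $\pm n$. Then $C_n\circ u=\sum_jb_jv_j$ with $|b_j|\le1$. Hence $E(C_n\circ u)\le E(u^{(n)})\le E(u)$, and we let $n\to\infty$.

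(c): Let $D(E)$ be an order ideal, and let $u\in D(E)$ and $f\in D(\Et)$ be bounded. Then $uf\in D(\Et)$ by \eqref{eq:ideal} and Lemma~\ref{lem:kill} for $\Et$. As $|uf|\le\|f\|_\infty|u|$, we get $uf\in D(E)$. Conversely, let $\Et$ be a Silverstein extension and let $|f|\le|u|$ with $f\in D(\Et)$ and $u\in D(E)$. Then $f^{[n]}=((n|u|)\wedge1)f^{[n]}\in D(E)$, so $E(f)\le\liminf_n\Et(f^{[n]})=\Et(f)<\infty$.
\end{proof}

\end{document}
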